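# Stability of broad vortex solitons in fractional cubic-quintic media: An analytical proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stability of two-dimensional vortex solitons of the cubic-quintic nonlinear Schrödinger equation (NLSE) is known from numerical and approximate studies, for both fractional and ordinary diffraction. This article proves that energy-minimizing vortex solitons with a sufficiently large norm are spectrally stable against all perturbations. For winding number $s=1$, the result holds for every Lévy index $1<\alpha\le 2$. For each $s\ge2$, it holds in an interval $\alpha_s<\alpha\le2$. In particular, the ordinary NLSE ($\alpha=2$) has spectrally stable vortex solitons with every winding number, as Pego and Warchall predicted from computations. The proof uses convexity of the fractional-diffraction operator with respect to the winding number, and an explicit inequality which shows that a multiply charged core is energetically protected against splitting.

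## I. Introduction and the basic model

The fractional Schrödinger equation originated in the quantum mechanics of Lévy flights [1], and was later proposed as a model of optical cavities [2]. Solitons of its nonlinear versions are reviewed in Ref. [3]. The principal two-dimensional (2D) result reported there is that competing cubic and quintic terms support stable vortex solitons in free space. It was obtained in Ref. [4] by computing eigenvalues for winding numbers $s=1,2,3$ at several Lévy indices. Later numerical work addressed the motion and collisions of these solitons [5].

The same problem has a long history for ordinary diffraction. Stable vortices were found numerically in Refs. [6–8]. Pego and Warchall [8] described them as a delocalized vortex enclosed by a circular kink. They found stability for $s\le5$ and suggested that it persists for all $s$. Approximate theories were developed in Refs. [9,10], the former attributing the stability to surface tension. Rigorous results concern instability for focusing power nonlinearities [11], stability of the one-dimensional (1D) kink [12], and consequences of *assumed* spectral stability [13]. To my knowledge, spectral stability of the free-space vortex solitons has not been proved for any $s$, with either type of diffraction. The objective of this article is to give a proof.

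After a rescaling of the coordinates, the model of Refs. [3,4] is

$$i\Psi_z=K\Psi-|\Psi|^2\Psi+|\Psi|^4\Psi,\qquad K=(-\nabla^2)^{\gamma},\quad \gamma\equiv\alpha/2, \tag{1}$$

with $1<\alpha\le2$. Let $K_l=K_{-l}$ denote the action of $K$ on the radial factor of $f(r)e^{il\theta}$. Stationary states $\Psi=e^{i\beta z}\Phi$, with $\Phi=U(r)e^{is\theta}$, obey

$$K_sU+VU=0,\qquad V=\beta-U^2+U^4. \tag{2}$$

Their norm and their energy (the Hamiltonian plus $3N/16$) are

$$N=\int U^2,\qquad \mathcal E=\langle U,K_sU\rangle+\int W(U),\qquad W=\tfrac13U^2(U^2-u_*^2)^2, \tag{3}$$

where $u_*=\sqrt3/2$. Integrals without a differential, products $\langle\cdot,\cdot\rangle$, and norms $\|\cdot\|$ refer to the plane.

Below, a *vortex soliton* is any minimizer $U\ge0$ of $\mathcal E$ at given $s$ and $N$. It is *spectrally stable* if the equation linearized about it has only real frequencies in its $L^2$ spectrum.

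**Main result.** *For each $s\ge1$ there is $\alpha_s\in[1,2)$, with $\alpha_1=1$, such that the following holds. If $\alpha_s<\alpha\le2$ and $N$ exceeds a finite value $N_s(\alpha)$, then vortex solitons with winding number $s$ and norm $N$ exist, and all of them are spectrally stable.*

It suffices to take an arbitrary sequence of solitons with fixed $s$ and $N\to\infty$, and to prove stability along a subsequence. Along the sequence, $\alpha$ is either fixed or tends to 2. All limits below are taken along such subsequences. Constants $c,C>0$ do not depend on the member of the sequence, $\asymp$ denotes a two-sided bound with such constants, and $\langle r\rangle=1+|r|$.

The presentation is arranged as follows. Section II treats the diffraction operator and the linearized equations. The shape of the solitons is established in Section III. Stability of the vortex core is proved in Section IV, and stability of the whole soliton in Section V. Section VI concludes the paper.

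## II. Fractional diffraction of vortex modes

### A. Basic properties of the diffraction operator

For $\alpha<2$,

$$\langle f,Kf\rangle=\tfrac12\iint J|f-\bar f|^2,\qquad J=c_\alpha|\mathbf r-\bar{\mathbf r}|^{-2-\alpha},\quad c_\alpha\asymp2-\alpha, \tag{4}$$

where a bar marks the value at the second point. For $\alpha=2$, such double integrals stand for their local limits. Equation (4) gives the localization formula [14] for a real cutoff $\eta$:

$$\langle\eta f,K\eta f\rangle=\mathrm{Re}\langle\eta^2f,Kf\rangle+\tfrac12\mathrm{Re}\iint J(\eta-\bar\eta)^2f^*\bar f. \tag{5}$$

The following standard facts hold uniformly for $\alpha_0\le\alpha\le2$, with any fixed $\alpha_0>1$. The kernel of $(K+1)^{-1}$ and its gradient are integrable. Smooth functions compactly supported in $r>0$ are dense in $H^\gamma(\mathbb R^2)$. For bounded domains $\Omega'\Subset\Omega$,

$$\|f\|_{H^\alpha(\Omega')}\le C\Big(\|Kf\|_{L^2(\Omega)}+\|f\|_{L^2(\Omega)}+\int|f|\langle r\rangle^{-2-\alpha}\Big). \tag{6}$$

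On an interval of length between 1 and 2, the Sobolev embedding, normalized as in Ref. [15], gives

$$(\mathrm{osc}\,f)^2\le Cc_\alpha\iint|f-\bar f|^2|t-\bar t|^{-1-\alpha}dt\,d\bar t. \tag{7}$$

### B. Convexity with respect to the winding number

Set $t=\ln r$, $\vartheta=\theta-\bar\theta$, and $\zeta=\cos^2(\vartheta/2)$. The binomial series gives

$$J=c_\alpha(4r\bar r)^{-1-\gamma}\sum_{n\ge0}\frac{(1+\gamma)_n}{n!}\,\zeta^n\,\mathrm{sech}^{2(n+1+\gamma)}\frac{t-\bar t}{2}. \tag{8}$$

The angular mean of $\zeta^n\cos l\vartheta$ is $g_{nl}=4^{-n}\binom{2n}{n+l}$. Hence the off-diagonal kernel of $K_l$ is $-J_l$, where the angular means $J_l$ of $J\cos l\vartheta$ satisfy

$$J_0>J_1>J_2>\dots>0. \tag{9}$$

The operator $D_l=K_l-K_0$ has the nonnegative kernel $J_0-J_l$. In terms of $\tilde f(t)=r^{1-\gamma}f$, it is a convolution:

$$\langle f,D_lg\rangle=2\pi\iint k_l(t-\bar t)\tilde f^*(t)\tilde g(\bar t)\,dt\,d\bar t. \tag{10}$$

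Here $k_l=O(c_\alpha|t|^{1-\alpha})$ at small $|t|$, and $k_l=O(e^{-(1+\gamma)|t|})$ at large $|t|$. For $\alpha=2$, one has $D_l=l^2/r^2$ and $k_l=l^2\delta(t)$. Thus $\int k_le^{\gamma|t|}dt\le C$, which implies

$$|D_lg|\le Cr^{-\alpha}\sup|g|,\qquad |\langle f,D_lg\rangle|\le C\min\big\{\|r^{-\alpha}f\|\,\|g\|,\ \|\tilde f\|_{L^1}\|\tilde g\|_{L^\infty}\big\}. \tag{11}$$

Define $\|f\|_\flat=\|\tilde f\|_{H^{\gamma-1}(\mathbb R)}$, so that $\|f\|_\flat\le C\|r^{-\gamma}f\|$. The convexity property is that, for each fixed $l$,

$$\langle f,\Delta_lf\rangle\asymp\|f\|_\flat^2,\qquad \Delta_l\equiv K_{l+1}+K_{l-1}-2K_l. \tag{12}$$

This is evident for $\alpha=2$. For $\alpha<2$, let $\lambda_n(\tau)$ be the Fourier transform, with respect to $t-\bar t$, of the coefficient of $\zeta^n$ in the sum (8). The transform of $\mathrm{sech}^{2x}(t/2)$ is $4^x|\Gamma(x+i\tau)|^2/\Gamma(2x)$. Since $\gamma>1/2$,

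$$\frac{\lambda_n}{\lambda_{n-1}}=\frac{(n+\gamma)^2+\tau^2}{n(n+\gamma+1/2)}\ge1+\frac1{10n^2}.$$

Thus $e_n=\lambda_n-\lambda_{n-1}$ is positive (with $\lambda_{-1}=0$), and $e_l\ge(10l^2)^{-1}\sum_{n<l}e_n$ for $l\ge1$.

The kernel of $\Delta_l$ is the angular mean of $4(1-\zeta)J\cos l\vartheta$. Its symbol is therefore $\sum_ne_ng_{nl}$, up to an $l$-independent factor. The ratio $g_{nl}/g_{n0}$ is at most 1, is nondecreasing in $n$, and is positive for $n\ge l$. Together with the bound on $e_l$, this shows that the symbols of $\Delta_l$ and $\Delta_0$ are comparable, uniformly in $\tau$.

Both are then comparable to the symbol of $\Delta_0+\Delta_1=K_2-K_0$. The symbol of $K_l$ in this representation is known [16]:

$$4^\gamma\left|\Gamma\big(\tfrac{l+1+\gamma+i\tau}2\big)\Big/\Gamma\big(\tfrac{l+1-\gamma+i\tau}2\big)\right|^2 .$$

For $K_2-K_0$, it yields $\gamma4^\gamma|\Gamma(\frac{1+\gamma+i\tau}2)/\Gamma(\frac{3-\gamma+i\tau}2)|^2\asymp(1+\tau^2)^{\gamma-1}$. This proves Eq. (12).

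Introduce $A_m=(K_{s+m}+K_{s-m})/2$ and $B_m=(K_{s+m}-K_{s-m})/2$. For $l,m\ge0$, the operators $K_{l+1}-K_l$ and $A_{m+1}-A_m$ are positive combinations of the $\Delta_j$. Hence

$$\langle f,(K_{l+1}-K_l)f\rangle\asymp\langle f,(A_{m+1}-A_m)f\rangle\asymp\|f\|_\flat^2,\qquad|\langle f,B_mg\rangle|\le C\|f\|_\flat\|g\|_\flat. \tag{13}$$

### C. Equations for small perturbations

Since $U$ vanishes at infinity, the essential spectrum of the linearized problem is real, and only eigenvalues need to be examined. Perturbations with azimuthal index $m$ are taken as

$$\Psi=e^{i\beta z+is\theta}\left[U+(p-q)e^{im\theta-i\omega z}+(p+q)^*e^{-im\theta+i\omega^*z}\right].$$

For $v=(p,q)$, the linearization gives

$$H_mv=-\omega\begin{pmatrix}q\\p\end{pmatrix},\qquad H_m=\begin{pmatrix}A_m+V_+&-B_m\\-B_m&A_m+V\end{pmatrix}, \tag{14}$$

where $V_+=\beta-3U^2+5U^4$. By symmetry, it is enough to take $m\ge0$. The form $Q_m(v)=\langle v,H_mv\rangle$ is

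$$Q_m=\tfrac12\langle p-q,K_{s+m}(p-q)\rangle+\tfrac12\langle p+q,K_{s-m}(p+q)\rangle+\int\left(V_+|p|^2+V|q|^2\right). \tag{15}$$

An eigenmode has $Q_m(v)=-2\omega\,\mathrm{Re}\langle p,q\rangle$. Consequently, a nonreal $\omega$ requires

$$Q_m(v)=0,\qquad \mathrm{Re}\langle p,q\rangle=0. \tag{16}$$

By Eq. (13), $Q_m$ increases with $m$ for $m\ge s$. To exclude instability for all $m\ge2$, it is thus enough to prove $Q_m>0$ for $2\le m\le m_0\equiv\max(s,2)$.

Finally, differentiation of $K\Phi+V\Phi=0$ produces the translational mode,

$$H_1T=0,\qquad T=(T_p,T_q)=(U',sU/r). \tag{17}$$

## III. Stationary vortex solitons with a large norm

### A. Existence and basic bounds

A flat trial profile of height $u_*$, with a core and an edge of unit width, shows that $\inf\mathcal E\le C\sqrt N$. For large $N$, the infimum of the Hamiltonian $\mathcal E-3N/16$ is therefore negative.

By Eq. (9), a minimizing sequence may be taken nonnegative. It is bounded in $H^\gamma\cap L^6$ and, being radial, is precompact in $L^4$ [17]. Its weak limit has a Hamiltonian no larger than the infimum. If the norm of the limit were below $N$, a dilation would restore the norm and further lower this negative Hamiltonian. Hence a minimizer exists.

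Spatial contraction does not increase $\mathcal E$, so the minimizer satisfies

$$\mathcal E[U]\le\mathcal E[\hat U]\quad\text{whenever}\quad\|\hat U\|^2\ge N. \tag{18}$$

Stationarity under the norm-preserving rescaling, combined with Eq. (2), gives $2(3/16-\beta)N=(2-\alpha)\langle U,K_sU\rangle+2\int W$. Thus

$$0<3/16-\beta\le CN^{-1/2}. \tag{19}$$

Let $u_\beta=u_*+O(N^{-1/2})$ be the largest value of $U$ at which $V=0$. Testing Eq. (2) with $(U-u_\beta)_+$ gives $U\le u_\beta$. Iteration of $\Phi=(K+1)^{-1}(1-V)\Phi$ then bounds every derivative of $\Phi$ uniformly in $N$, and places $\Phi$ in all spaces $H^k$. The strong maximum principle gives $U>0$ for $r>0$. Also, $\|K\Phi\|^2=\|VU\|^2\le C\int W+C$, and interpolation with the energy bound yields

$$\|\nabla\Phi\|^2\le C\sqrt N. \tag{20}$$

Define $L_+=K_s+V_+$ and $L_-=K_s+V$. Minimality and Eq. (2) give, respectively,

$$\langle p,L_+p\rangle\ge0\ \text{ for }p\perp U,\qquad\langle U\varphi,L_-U\varphi\rangle=\tfrac12\iint J_sU\bar U|\varphi-\bar\varphi|^2. \tag{21}$$

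This settles the case $m=0$. If $\omega$ is nonreal, then $L_-q=-\omega p$ implies $p\perp U$. Equations (16) and (21) force $L_-q=0$, hence $p=q=0$.

### B. The flat-top shape

If $\ell\to\infty$, then $U(\ell+x)$ converges locally, with its derivatives, to a solution $0\le\phi\le u_*$ of

$$(-\partial_x^2)^\gamma\phi+\phi(\phi^2-\tfrac14)(\phi^2-\tfrac34)=0. \tag{22}$$

The term $D_sU$ drops out by Eq. (11). The maximum principle has two consequences. If $\phi$ attains $0$ or $u_*$, it is constant. If $\inf\phi>1/2$, then $\phi\equiv u_*$.

*The interior is filled.* Suppose that $\ell\to\infty$ and $U(\ell)\to u_*$. Then $\phi\equiv u_*$, which also implies $\ell=o(N)$. Apply Eq. (18) to

$$\hat U=U+\min\{r,1,(\ell-r)_+\}\,(u_\beta-U)\ge U.$$

The changes of the energy are estimated as follows.

- The term with $K_0$ increases by at most $\int_{r<\ell}\Theta$, where $\Theta(r)=\int J\,[\hat U(r)-\hat U(\bar r)]^2d^2\bar r$. Here $\Theta\le C\langle\ell-r\rangle^{-\alpha}+C\langle r\rangle^{-2-\alpha}$, and $\Theta(\ell-x)\to0$ for almost every fixed $x$. Since $\alpha\ge\alpha_0>1$, the increase is $o(\ell)$.
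- By Eq. (11), the term with $D_s$ increases by at most $C\int_{r<\ell}\min(r,1)r^{-\alpha}=o(\ell)$.
- The new potential energy is $\int_{r<\ell}W(\hat U)\le C+C\ell^2/N+o(\ell)=o(\ell)$.

Therefore $\int_{r<\ell}W(U)=o(\ell)$. Since $U'$ is bounded, a crossing of the level $0.6$ in $[\ell/4,\ell]$ would contribute at least $c\ell$, so there is no such crossing.

It follows that there are a small $\varepsilon_0$ and a large $\ell_0$ such that, for large $N$, the conditions $\ell\ge\ell_0$ and $U(\ell)\ge u_*-\varepsilon_0$ imply $U>0.6$ on $[\ell/4,\ell]$. After enlarging $\ell_0$, the second consequence of the maximum principle also gives $U(\ell/2)\ge u_*-\varepsilon_0$. The implication can then be iterated.

Let $R$ be the largest radius at which $U=u_*-\varepsilon_0$. Where $U\le u_*-\varepsilon_0$, one has $W\ge cU^2$, so that region carries a norm of at most $C\sqrt N$. Hence $R$ exists, and

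$$U>0.6\ \text{ on }[\ell_0,R],\qquad R\asymp\sqrt N,\qquad\int_{r>R}U^2\le CR. \tag{23}$$

*The edge is a single kink.* Let $\phi\not\equiv0$ be a limit taken at points $\ell\ge R$. Equations (20) and (23) give $\ell=O(R)$, $\phi\in L^2(0,\infty)$, and $\phi'\in L^2(\mathbb R)$.

A test function $\xi(r-\ell)$ is made orthogonal to $U$ by subtracting a multiple of $U$ with squared $H^\gamma$ norm $O(\ell^2/N)=o(\ell)$. Thus Eq. (21) gives

$$L_\phi\equiv(-\partial_x^2)^\gamma+V_+(\phi)\ge0.$$

Since $L_\phi\phi'=0$, the function $\phi'$ is the ground state of $L_\phi$. It is therefore nondegenerate and has a fixed sign, so $\phi'<0$.

If $\ell-R\to\infty$, then $\phi\in L^2(\mathbb R)$, which contradicts monotonicity. So $U$ is uniformly small at large $r-R$. From now on, $\phi$ denotes the kink obtained for $\ell=R$.

*Decay estimates.* Let $d=\min(r,|r-R|)$, and fix $1<\alpha'<\alpha_0$. Then

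$$|U-u_\beta\mathbf 1_{r<R}|\le C\langle d\rangle^{-\alpha},\qquad|U'|+|U''|\le C\langle d\rangle^{-\alpha'}. \tag{24}$$

To see this, take a point $\mathbf r_0$ with large $d$. Put $f=u_\beta-U$ if $r_0<R$, and $f=U$ otherwise. By Eqs. (2) and (11), $K_0f+cf\le Cd^{-\alpha}$ in the disk of radius $d/2$ centered at $\mathbf r_0$.

Compare $f$ with $u_\beta\,\xi((\mathbf r-\mathbf r_0)/d)+C'd^{-\alpha}$, where $\xi\ge0$ is smooth, $\xi(0)=0$, and $\xi=1$ outside the disk of radius $1/2$. For large $C'$ this is a supersolution, which gives the first bound. The second follows by interpolation with the bounded higher derivatives.

## IV. Stability of the vortex core

At fixed $r$, the profile $U$ converges to a solution $F$ of Eq. (2) with $\beta=3/16$. It obeys Eq. (24) with $R=\infty$, and is positive for $r>0$. The same subtraction of a multiple of $U$ shows that $L_+\ge0$ for $F$, without a constraint.

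In this section, all operators are built on $F$, and the forms are denoted $Q_m^\infty$. Call $v$ a *null mode* if it is the $L^2_{\rm loc}$ limit of compactly supported $v_j$ with $Q_m^\infty(v_j)\to0$. The condition needed in Section V is:

$$Q_m^\infty\ge0,\ \text{with no nonzero null mode, for }2\le m\le m_0. \tag{25}$$

### A. Displacement of the core and the case of unit vorticity

The first row of Eq. (17) reads $(A_1+V_+)F'=sB_1(F/r)$. Its right-hand side is positive, by Eq. (9).

Multiply this equation by $f=\max(-F',0)$ and integrate. The function $f$ vanishes at $r=0$, and belongs to $H^1$ by Eq. (24). The off-diagonal kernel of $A_1$ is negative, and $A_1\ge K_s$ by Eq. (13). The left-hand side therefore contributes at most $-\langle f,L_+f\rangle\le0$. Hence $f=0$. At a zero of $F'$ with $r>0$, one would have $A_1F'\le0$, which is also impossible. Thus $F'>0$ for $r>0$.

Both components of $T$ are now positive. They can be factored out, as was done for the Ginzburg-Landau vortex in Refs. [18,19]. For $v=(T_pf,T_qg)$, Eq. (17) gives

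$$Q_1^\infty=\iint\Big\{\tfrac{J_{s-1}+J_{s+1}}4\big[T_p\bar T_p|f-\bar f|^2+T_q\bar T_q|g-\bar g|^2\big]+\tfrac{J_{s-1}-J_{s+1}}2\,T_p\bar T_q|f-\bar g|^2\Big\}. \tag{26}$$

For $\alpha=2$, this reads $\int\left(T_p^2|f'|^2+T_q^2|g'|^2+2sr^{-2}T_pT_q|f-g|^2\right)$. By density and lower semicontinuity, *$Q_1^\infty\ge0$, and each of its null modes is a multiple of $T$*. This holds for all $s$ and $\alpha$.

For $s=1$, Eqs. (13) and (15) give

$$Q_2^\infty\ge Q_1^\infty+c\|p-q\|_\flat^2+c\|p+q\|_\flat^2.$$

Hence condition (25) holds for $s=1$ and all $1<\alpha\le2$.

### B. Multiple vorticity: bounds on the core profile

Now let $s\ge2$ and $\alpha=2$. Write $F=u_*u$, and measure $r$ in units of $4/\sqrt3$. With a dot standing for $d/dt=r\,d/dr$, define

$$\rho=u^2,\qquad\epsilon=1-\rho,\qquad y=\dot\rho/\rho>0,\qquad X=r\epsilon,\qquad E=\dot u^2-\rho X^2.$$

The stationary equation is $\ddot u=(s^2+r^2V)u$, with $V=\epsilon(3\epsilon-2)$. It gives

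$$\dot y=2s^2+2r^2V-\tfrac12y^2,\qquad\dot X=X-r\rho y,\qquad\dot E=s^2\dot\rho-2\rho X^2. \tag{27}$$

At $r\to0$, one has $y\to2s$ and $X,E\to0$. At $r\to\infty$, Eq. (24) gives $y,X,E\to0$. Thus $I\equiv s^2\rho-E$ satisfies $\dot I=2\rho X^2$, and grows from 0 to $s^2$. Three properties of the profile are needed.

*(i) The bound $X\le y/2+1/4$.* For $Y=X-y/2$, Eq. (27) yields

$$\dot Y=X(1-4Y)+2rY+Y^2-s^2.$$

Where $Y=1/4$, this equals $r/2+1/16-s^2$, which strictly increases with $r$. The limits of $Y$ at the two ends are $-s$ and 0. An interval on which $Y>1/4$ would require $\dot Y\ge0$ at its left end and $\dot Y\le0$ at its right end, which is impossible.

*(ii) The bound $X\le2s^2+1/2\le17s^2/8$.* Using $E\le s^2-I$, one has

$$\frac{\epsilon^2}2=\int_r^\infty2u'u\epsilon\,dr\le\int_r^\infty(u'^2+\rho\epsilon^2)\,dr=\int_r^\infty\Big(\frac{I'}r+\frac E{r^2}\Big)dr\le\frac{s^2-I}r.$$

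Thus $X\epsilon\le2s^2$. At the maximum of $X$, Eq. (27) gives $\epsilon=y/(1+y)$, so $X\le2s^2(1+1/y)$ there. If this maximum exceeds $2s^2+1/4$, then $y\ge4s^2$ by (i), and the bound follows.

*(iii) Let $t_1$ be the first point at which $y=2/5$. Then $y\le2/5$ and $E<0$ for $t\ge t_1$.* At $t_1$, (i) gives $X\le0.45$. The inequality $\dot y\le0$ gives $s^2-0.04\le2rX\le0.9r$. Hence, for all $t\ge t_1$, one has $r\ge1.1s^2\ge2.2s$ and $\rho>0.89$.

At a later maximum of $y$ with $y>2/5$, one would have

$$\ddot y=y^2-4s^2+2r^2y\rho(6\rho-4)>-4s^2+2(4.84s^2)(0.4)(1.19)>0,$$

a contradiction. Finally, $(E/r^2)^{\textstyle\cdot}=\dot\rho\,(s^2-y/2)/r^2>0$ for $t\ge t_1$, and $E/r^2\to0$. So $E<0$ there.

### C. Multiple vorticity: absence of splitting modes

Let $2\le m\le s$. Substitute $p=\dot uh$ and $q=su\varphi$, with real $h,\varphi$ compactly supported in $t$. Integration by parts, using the equations for $u$ and $\dot u$, gives

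$$\frac{Q_m^\infty}{2\pi}=\int dt\,\Big\{\dot u^2\big[(\dot h+h)^2+(m^2-1)h^2\big]+s^2\big[\dot\rho(h^2-2mh\varphi)+\rho(\dot\varphi^2+m^2\varphi^2)\big]\Big\}. \tag{28}$$

Add to the integrand the total derivative of $\mathcal Ah^2+s^2\rho(m-\kappa)\varphi^2$, where

$$\mathcal A=(m-1)E\,\mathbf 1_{t<t_1},\qquad\kappa=\frac{(m-1)I}{4s^2\rho}.$$

By (iii), the jump of $\mathcal A$ at $t_1$ is positive, so its contribution may be dropped. Complete the squares in $\dot h+h$ and in $\dot\varphi$, and drop them too. The remaining coefficients of $h^2$ and $\varphi^2$ are, respectively,

$$\dot{\mathcal A}-2\mathcal A-\frac{\mathcal A^2}{\dot u^2}+(m^2-1)\dot u^2+s^2\dot\rho,\qquad s^2\big[m\dot\rho-(\rho\kappa)^{\textstyle\cdot}+\rho\kappa(2m-\kappa)\big].$$

Introduce

$$\nu=\frac{m-1}m,\qquad\sigma=\frac{2X}y,\qquad Z=\frac{X^2}{s^2y}.$$

Then $E=\dot u^2(1-\sigma^2)$, $\dot E-2E=s^2\dot\rho-2\dot u^2$, and $\dot u^2=\dot\rho y/4$. The result is

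$$Q_m^\infty\ge2\pi ms^2\int\dot\rho\,\big(G_1h^2-2h\varphi+G_2\varphi^2\big)\,dt, \tag{29}$$

where

$$G_1=1+\nu(m-1)(2-\sigma^2)Z\ \ (t<t_1),\qquad G_1\ge1/m\ \ (t>t_1),$$

$$G_2=1-\frac{\nu Z}2+\frac{\kappa(2m-\kappa)}{my}.$$

It remains to check that $G_1,G_2>0$ and $G_1G_2>1$ everywhere. Properties (i) and (ii) give

$$\sigma\le1+\frac1{2y},\qquad Z\le\frac{17}{16}\sigma,\qquad Zy\le\frac{(y+1/2)^2}{16}. \tag{30}$$

They also give $I/(s^2\rho)=1+Y(X+y/2)/s^2\le33/16$. Hence $0\le\kappa<m$, and $G_2\ge1-\nu Z/2$. If $\sigma\ge1$, then $\kappa\ge(m-1)/4$, so that

$$G_2\ge1+\frac\nu y\Big(\frac{7m}{16}-\frac{Zy}2\Big). \tag{31}$$

There are four cases.

1. *$t<t_1$ and $\sigma\le9/8$.* Here $Z<1.2$, $2-\sigma^2>0.73$, and $(m-1)(2-\nu Z)>1.4$. Therefore
$$G_1G_2\ge1+\tfrac12\nu Z\big[(m-1)(2-\sigma^2)(2-\nu Z)-1\big]>1.$$

2. *$t<t_1$ and $9/8<\sigma\le\sqrt2$.* Here $y<4$ and $Zy<1.27$. So $G_1\ge1$, and $G_2>1$ by Eq. (31).

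3. *$t<t_1$ and $\sigma>\sqrt2$.* Here $0.4<y<1.21$ and $Zy<0.19$, so $G_2>1+3\nu/(4y)$. Since $(m-1)/s^2\le1/4$, one has $G_1\ge1-\nu\Pi$, with $\Pi=\sigma^2(\sigma^2-2)y/16$. Equation (30) gives $(\sigma^2-2)y\le1.225$, $\sigma^2<5.07$, and $\sigma^2y<2.42$. Thus $\Pi(1+4y/3)<0.64$, and
$$G_1G_2>1+\frac{3\nu}{4y}\big[1-\Pi(\nu+4y/3)\big]>1.$$

4. *$t>t_1$.* By (iii), $\sigma>1$ and $y\le0.4$, so $Zy<0.051$. Equation (31) gives $G_2>1+0.42(m-1)/y>m$, while $G_1\ge1/m$.

The integrand in Eq. (29) is thus positive definite. By density and Fatou's lemma, condition (25) holds at $\alpha=2$ for every $s\ge2$.

## V. Stability of the whole soliton

Return to finite $N$, and let $1\le m\le m_0$. For $m\ge2$, assume that the limiting core satisfies condition (25). By Section IV, this is true if $s=1$ or if $\alpha\to2$.

### A. Control of perturbations away from the core and the edge

For $v$ vanishing in $r<1$, Eq. (13) and the Cauchy inequality give

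$$Q_m(v)\ge\langle p,(K_0+V_+-C_0r^{-\alpha})p\rangle+\langle q,L_-q\rangle+c\|q\|_\flat^2. \tag{32}$$

The potential $V_+$ approaches $3/4$ on the plateau and $3/16$ outside it. By Eq. (24), one can fix $\Lambda\ge\max(3,\ell_0)$ so that $V_+-C_0r^{-\alpha}\ge1/8$ for $d\ge\Lambda$, and $V\ge1/8$ for $r\ge R+\Lambda$. Define

$$\mathcal M(v)=\int_{d<\Lambda}|p|^2+\int_{r<\Lambda}|q|^2,$$

$$\|q\|_\circ^2=\int_{r<R+\Lambda}\frac{|q|^2}{\langle r\rangle^{\alpha}}+\sup_{\Lambda<r<R+\Lambda}|\tilde q|^2+R^{1-\alpha}\int_{r>R+\Lambda}|q|^2.$$

The following Hardy-type inequality holds:

$$\|q\|_\circ^2\le C\Big(\langle q,L_-q\rangle+\|q\|_\flat^2+\int_{r<\Lambda}|q|^2\Big). \tag{33}$$

To prove it, divide $\ln\Lambda<t<\ln(R+\Lambda)$ into intervals $\mathcal I_j$ of length between 1 and 2, located at radii $r_j$. On these intervals $U\asymp1$, by Eq. (23) and the positivity of $\phi$. Within each of them, $J_s\ge c\,c_\alpha r_j^{-2-\alpha}|t-\bar t|^{-1-\alpha}$. Equations (7) and (21) then give

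$$\sum_jr_j^{2-\alpha}\big(\mathrm{osc}_{\mathcal I_j}\,(q/U)\big)^2\le C\langle q,L_-q\rangle.$$

Let $\xi_j\ge0$ be translates of one smooth bump, supported in $\mathcal I_j$. Then $\sum_j|\int\xi_j\tilde q\,dt|^2\le C\|\tilde q\|_{H^{-1}}^2\le C\|q\|_\flat^2$. These bounds on the oscillations and weighted means control $\sum_j\sup_{\mathcal I_j}|\tilde q|^2$, and hence the first two terms of $\|q\|_\circ^2$. For the third term, use

$$\tfrac18\int_{r>R+\Lambda}|q|^2\le\langle q,L_-q\rangle+\int_{r<R+\Lambda}|V||q|^2.$$

In the last integral $|V|\le C\langle d\rangle^{-\alpha}$, so it is at most $CR^{\alpha-1}$ times the first two terms. This proves Eq. (33).

For general $v$, apply Eq. (5) with a smooth partition $\eta_{\rm in}^2+\eta_{\rm out}^2=1$ that switches between $r=1$ and $r=2$. One has $Q_m(\eta_{\rm in}v)\ge-C\mathcal M(v)$. The localization error is at most $C\mathcal M(v)^{1/2}(\|p\|+\|q\|_\circ)$. Equations (32) and (33) therefore give, for a large fixed $C_1$,

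$$\|v\|_*^2\equiv Q_m(v)+C_1\mathcal M(v)\ge c\big(\|p\|^2+\|\eta_{\rm out}p\|_{H^\gamma}^2+\|q\|_\circ^2\big). \tag{34}$$

In particular, $\|v\|\le CR^\gamma\|v\|_*$.

Further, let $f$ be supported in $r\ge R/3$, with $\|f\|^2\le CR$ and $\int|f|\,dr\le C$. Then

$$|\langle f,D_lp\rangle|+|\langle f,D_lq\rangle|\le CR^{-\gamma}\|v\|_*. \tag{35}$$

This follows from Eq. (11). Its $L^1$–$L^\infty$ bound is used for the part of $q$ in $\Lambda<r<R+\Lambda$, and its $L^2$ bound for everything else.

### B. The soft modes

For fixed $N$, the form $\mathcal M$ is compact with respect to $\|\cdot\|_*^2$. The problem $Q_m(v,\cdot)=\mu\mathcal M(v,\cdot)$ thus has eigenvalues $-C_1\le\mu_1\le\mu_2\le\dots$. They satisfy

$$\mu_3\ge c\quad(m=1),\qquad\mu_2\ge c\quad(2\le m\le m_0). \tag{36}$$

To show this, consider eigenfunctions with $\mathcal M(v)=1$, whose eigenvalues tend to some $\mu\le0$. They have $\|v\|_*\le C$.

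In the core, apply Eq. (6) to $(p\mp q)e^{i(s\pm m)\theta}$. It gives strong local convergence to a solution $v_\infty\in H^1_{\rm loc}$ of the limiting equation, with $\int|v_\infty|^2\langle r\rangle^{-\alpha}<\infty$. For a cutoff $\eta_\ell$ at radius $\ell$, Eq. (5) yields

$$Q_m^\infty(\eta_\ell v_\infty)=\mu\int_{r<\Lambda}|v_\infty|^2+O\Big(\int|v_\infty|^2(\ell+r)^{-\alpha}\Big).$$

The error vanishes as $\ell\to\infty$, and $Q_m^\infty\ge0$. So $v_\infty$ is a null mode. It is a multiple of $(F',sF/r)$ for $m=1$, and is zero for $m\ge2$.

At the edge, Eq. (34) shows that $R^{1/2}p(R+x)$ converges strongly on bounded intervals to some $p_e\in L^2(\mathbb R)$. Test the eigenvalue equation with $(\xi(r-R),0)$, and use Eq. (35). The limit is $L_\phi p_e=\mu\mathbf 1_{|x|<\Lambda}p_e$. Since $L_\phi\ge0\ge\mu$, the function $p_e$ is a multiple of $\phi'$.

These limits preserve $\mathcal M$-orthonormality. They lie in a space of dimension 2 for $m=1$, and of dimension 1 for $m\ge2$. This proves Eq. (36).

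The soft modes can be approximated by parts of $T$. Let $\chi=\chi_0(r/R)$, where $\chi_0$ is smooth, equals 1 on $[0,1/3]$, and vanishes beyond $1/2$. Then $\chi T$ displaces the core, and $S=(1-\chi)T$ displaces the edge. The residual satisfies

$$\|H_1\chi T\|=\|H_1S\|\le CR^{-\alpha}. \tag{37}$$

Indeed, by Eq. (17) and scaling, $\|H_1\chi T\|\le CR^{-\alpha}\|[K,\chi_0]\nabla\psi\|$, where $\psi(\mathbf r)=\Phi(R\mathbf r)$. By Eq. (24), $K\psi=-R^\alpha V\psi$ is bounded in $1/8<r<7/8$.

Equation (6) then permits a splitting $\psi=\psi_1+\psi_2$, with $\psi_1$ bounded in $H^\alpha$, and $\psi_2$ bounded and vanishing in $1/4<r<2/3$. The operator $[K,\chi_0]\nabla$ has order $\alpha$, so its action on $\psi_1$ is bounded in $L^2$. For $\psi_2$, the kernel $J(\chi_0-\bar\chi_0)$ vanishes near the diagonal, and integration by parts gives the pointwise bound $C\langle r\rangle^{-3-\alpha}$. This proves Eq. (37).

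The small parameter of the problem is

$$\delta=R^{-\alpha}\ln R,\qquad R\delta\to0\ \text{ because }\alpha\ge\alpha_0>1. \tag{38}$$

Equation (24) gives $\|\chi T\|^2\le C\ln R$. It also shows that both components of $S$ meet the conditions for Eq. (35). The entries of $H_m-H_1$ are combinations of the $D_l$. Hence, for any $w$,

$$|Q_1(\chi T)|=|Q_1(S)|\le C\delta,\qquad|Q_m(S,w)|\le C\sqrt\delta\,\|w\|_*, \tag{39}$$

while $Q_1(\chi T,w)=-Q_1(S,w)$.

For $m\ge2$, the edge mode has positive energy. To see this, pair $S_p$ with a fixed bump $\xi(r-R)\ge0$. Since $\phi'<0$,

$$cR\le|\langle\xi,S_p\rangle|\le C\|r^{1+\gamma}\xi\|_{H^{1-\gamma}(dt)}\|S_p\|_\flat\le CR^{3/2}\|S_p\|_\flat.$$

On the other hand, $\|S_p\|_\flat^2\le CR^{1-\alpha}$ and $\|S_q\|_\flat^2\le CR^{-\alpha}$. Applying Eq. (13) to $Q_m(S)-Q_1(S)$, and using Eqs. (38) and (39), one obtains

$$c/R\le Q_m(S)\le C\qquad(2\le m\le m_0). \tag{40}$$

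Now let $w$ be $\mathcal M$-orthogonal to $S$, and also to $\chi T$ if $m=1$. Then

$$Q_m(w)\ge c\|w\|_*^2. \tag{41}$$

Otherwise, there would be such $w$ with $\mathcal M(w)=1$ and $Q_m(w)\le o(1)$. The vectors $R^{-1/2}S$ and $\chi T$ are mutually $\mathcal M$-orthogonal and have $\mathcal M\asymp1$. By Eqs. (39) and (40), one would have $Q_m\le o(1)\mathcal M$ on the span of $w$, $S$, and (for $m=1$) $\chi T$. This contradicts Eq. (36), by the min-max principle.

### C. Stability against splitting and drift

For $2\le m\le m_0$, write $v=aS+w$, with $w$ as in Eq. (41). Equations (38)–(41) give

$$Q_m(v)\ge\frac{c|a|^2}R-C\sqrt\delta\,|a|\,\|w\|_*+c\|w\|_*^2>0\qquad(v\ne0).$$

By Section II C, this excludes instability for all $m\ge2$.

For $m=1$, the form need not be positive. Suppose that $v$ is an eigenmode with nonreal $\omega$. Pairing Eq. (14) with $T$ gives $\langle T_p,q\rangle+\langle T_q,p\rangle=0$. Also, $\langle T_p,T_q\rangle=2\pi s\int UU'dr=0$. Thus both conditions (16) hold on the entire 2D span of $v$ and $T$.

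Subtracting a multiple of $T$ from $v$ gives a nonzero element $a\chi T+w$ of this span, with $w$ as in Eq. (41). The condition $Q_1=0$, with Eqs. (39) and (41), implies $\|w\|_*^2\le C\delta|a|^2$. Hence $a\neq0$, and one may set $a=1$.

For this element, the leading contribution to $\mathrm{Re}\langle p,q\rangle$ is

$$\langle\chi T_p,\chi T_q\rangle=-\pi s\int_0^\infty U^2(\chi^2)'\,dr\to\pi su_*^2.$$

By Eqs. (24) and (34), the other contributions obey

$$|\langle w_p,\chi T_q\rangle|^2\le C\delta\ln R,\qquad|\langle w_p,w_q\rangle|\le CR^\gamma\delta,$$

$$|\langle\chi T_p,w_q\rangle|^2\le C\delta\int_{r<R/2}\langle r\rangle^{\alpha-2\alpha'}\le CR^{2-2\alpha'}\ln R.$$

All three tend to zero. Thus $\mathrm{Re}\langle p,q\rangle\to3\pi s/4\ne0$, contradicting Eq. (16).

Every azimuthal index has now been treated. For $s=1$ and fixed $\alpha\in(1,2]$, there is no sequence of unstable solitons with $N\to\infty$. For $s\ge2$, there is none with $N\to\infty$ and $\alpha\to2$, which yields the required $\alpha_s<2$ and $N_s$. This proves the main result.

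## VI. Conclusion

Energy-minimizing vortex solitons of the cubic-quintic NLSE with a large norm are spectrally stable for $s=1$ at all Lévy indices $1<\alpha\le2$, and for every $s\ge2$ in an interval $\alpha_s<\alpha\le2$. In these ranges, the numerical stability findings of Refs. [3,4,8] are backed by a proof, which covers all sufficiently large norms and arbitrarily high winding numbers. For all $s$ and all $1<\alpha\le2$, the argument also excludes radial ($m=0$) and drift ($m=\pm1$) instabilities at large $N$. It reduces the remaining question to the sufficient condition (25) on the core.

The estimates have a simple physical meaning. Deformation of the edge costs a surface energy of order $1/R$, while its coupling to the vortex flow can release at most an energy of order $R^{-\alpha}\ln R$. This confirms the surface-tension picture of Ref. [9], and shows why the proof requires $\alpha>1$.

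Several questions remain open. The compactness arguments give no numerical values of $N_s$, or of $\alpha_s$ for $s\ge2$. The computations of Ref. [4] suggest that condition (25) holds well beyond the vicinity of $\alpha=2$, but this is not proved here. Neither the case $\alpha=1$ nor uniqueness of the minimizers is addressed. Finally, spectral stability rules out exponentially growing linear modes, but it does not rule out a slow nonlinear instability caused by coupling to radiation [13].
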